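\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,latexsym,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\finpf}{\hfill$\Box$\par\medskip}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\p}{\mathbb P}
\newcommand{\mcX}{\mathcal X}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\begin{center}
{\large\bf CURVES OF GENUS 2 WITH $\sqrt2$ MULTIPLICATION:\\[4pt]
A UNIVERSAL FAMILY OVER THE INTEGERS}
\end{center}
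\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct one explicit Weierstrass equation over $\Z$, with four free parameters, whose smooth specialisations over any local ring are exactly the curves of genus $2$ with a $\sqrt2$ multiplication fixed by the Rosati involution. This includes all fields, even those of characteristic $2$. The number of parameters cannot be lowered, and the Rosati condition cannot be dropped. As an application, we show that $\gg X^{1/2}$ squarefree levels up to $X$ carry a newform of weight $2$ with coefficient field $\Q(\sqrt2)$.
\end{abstract}

\section{Introduction}\label{intro}
A newform of weight $2$ on $\Gamma_0(N)$ whose Fourier coefficients generate a real quadratic field gives rise to an abelian surface over $\Q$ on which an order in that field acts. By work of K.~Ribet and of C.~Khare and J.-P.~Wintenberger (see~\cite{ribet,KW}), every simple abelian surface over $\Q$ with such an action arises in this way, up to isogeny. Equations for curves of genus $2$ with real multiplication are therefore a source of newforms. To control the level, one wants equations which behave well at every prime, including $2$.

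By a {\em $\sqrt2$ multiplication} of a curve we mean an endomorphism $\ve$ of its jacobian, defined over the base, with $\ve^2=[2]$. We call it {\em symmetric} if the Rosati involution fixes it. J.-F.~Mestre found a two-parameter family of curves of genus $2$ with $\sqrt2$ multiplication (see~\cite{mestre}). P.~R.~Bending found a four-parameter family which contains every curve with a symmetric $\sqrt2$ multiplication over a subfield of $\C$ (see~\cite{bending}, Theorem~4.1), and E.~W.~Howe observed that the proof applies to fields of characteristic other than $2$ with more than five elements (see~\cite{howe}, \S4). K.~Hashimoto and Y.~Sakai obtained a versal family from Poncelet quadrangles (see~\cite{HS}). In characteristic $0$, N.~Elkies and A.~Kumar computed birational models of the moduli spaces for this and many other discriminants, and A.~Cowan, S.~Frengley and K.~Martin deduced generic equations for the curves in fourteen cases (see~\cite{EK,CFM}). These results say nothing in characteristic $2$, where $\ve$ is inseparable and Richelot's construction is not available, or about smooth curves over a ring such as $\Z_2$.

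We give a family, polynomial over $\Z$ in four free parameters, which is universal over every local ring, and we factorise its discriminant (Theorem~\ref{main}). There is no restriction on the characteristic or on the size of the residue field.

We show that this is best possible in two respects. Three parameters do not suffice (Proposition~\ref{four}); this follows quickly from~\cite{CFM} and~\cite{BRV}, and makes precise a remark in~\cite{howe}. Also, there is a curve over $\Q$ which has a $\sqrt2$ multiplication but no symmetric one (Proposition~\ref{rosati}).

We show that $\gg X^{1/2}$ squarefree levels $N\leq X$ carry a newform with coefficient field $\Q(\sqrt2)$ (Theorem~\ref{count}). The best lower bound known to us for the number of twist classes of such newforms was $X^{2/7}$, due to Cowan and Martin, who did not require the level to be squarefree (see~\cite{CM}, \S1).

The proof starts from Bending's idea that a curve with a symmetric $\sqrt2$ multiplication is its own Richelot dual. We restate this as the orthogonality of three quadratics. The variety of orthogonal triples is known to be the quintic del Pezzo threefold (see~\cite{MU,mukai}), and the main step is to find coordinates on it which are integral at $2$ for our problem. M.~Rapoport's smoothness theorem then transports identities from characteristic $0$ to all rings. The four parameters come from projecting the threefold from a pair of lines conjugate over $\Q(\sqrt{17})$. This field is chosen because $2$ splits in it while $3,5,7,11$ are inert.

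In what follows, rings are commutative, and a curve over a ring is smooth and proper with geometrically connected fibres of genus $2$. Sextics and quadratics in $x$ are regarded as binary forms, so they may have zeros at $\infty$.

\section{Curves over a Local Ring}\label{local}
In this section, we collect the facts about Weierstrass equations and deformations which will let us argue in characteristic $0$.

Let $C$ be a curve over a local ring $R$, with jacobian $J$. We recall (see~\cite{LK,liu}) that $C$ has an equation
\begin{equation}
y^2+h(x)y=f(x),\qquad \deg h\leq3,\quad\deg f\leq6.\label{weier}
\end{equation}
We put $F=h^2+4f$, and write $h_i,F_i$ for the coefficients of $x^i$. The discriminant $\Delta=2^{-12}\disc F$ is a polynomial over $\Z$ in the coefficients of $h$ and $f$, and (\ref{weier}) defines a curve if and only if $\Delta$ is a unit. The differentials
\[\omega_0=\frac{dx}{2y+h},\qquad\omega_1=\frac{x\,dx}{2y+h}\]
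are a basis of $H^0(C,\Omega)=H^0(J,\Omega)$. Every basis arises in this way from an equation, which is unique up to $y\mapsto y+r(x)$ with $\deg r\leq3$. Over a field of characteristic $2$ we have $h\neq0$.

We call $(h,f,\ve)$ a {\em normalised equation} if $\Delta$ is a unit and $\ve$ is a symmetric $\sqrt2$ multiplication of (\ref{weier}) such that
\begin{equation}
\ve^*\omega_0=\omega_1,\qquad\ve^*\omega_1=2\omega_0.\label{diff}
\end{equation}

\begin{lemma}\label{normal}
Every curve with a symmetric $\sqrt2$ multiplication over a local ring has a normalised equation. For a normalised equation over a field of characteristic $2$, we have $h=h_3x^3+h_1(x^2+x)$.
\end{lemma}
\pf For the first assertion we need a differential $\omega$ such that $\omega,\ve^*\omega$ is a basis. A non-scalar $2$ by $2$ matrix over any field has a cyclic vector. So, by Nakayama's lemma, it is enough to show that $\ve^*$ is not a scalar $c$ when the base is an algebraically closed field. Note that $c^2=2$.

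Suppose that the characteristic is not $2$. By symmetry, $\ve$ would act as $c$ on $H^1(J,\mathcal O)$ too, so its trace on $H^1_{\mathrm{dR}}(J)$ would be $4c\neq0$. But its characteristic polynomial is $(T^2-2)^2$.

Suppose that the characteristic is $2$. Writing $\omega_i=x^ih\,dx/h^2$, we see that the Cartier operator is given by
\begin{equation}
\omega_0\mapsto\sqrt{h_1}\,\omega_0+\sqrt{h_3}\,\omega_1,\qquad
\omega_1\mapsto\sqrt{h_0}\,\omega_0+\sqrt{h_2}\,\omega_1.\label{cartier}
\end{equation}
If $\ve^*=0$, then $\ve=\phi\circ\mathrm{Fr}$ for some homomorphism $\phi$, where $\mathrm{Fr}$ is the relative Frobenius. Since $\ve^2=[2]$, the Verschiebung is $\ve\phi$, which is zero on differentials. Hence the Cartier operator is zero and $h=0$, a contradiction.

Finally, $\ve^*$ commutes with the Cartier operator. If (\ref{diff}) holds, the image of $\omega_1$ in (\ref{cartier}) is therefore $\sqrt{h_1}\,\omega_1$. This gives $h_0=0$ and $h_2=h_1$.
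\finpf

The endomorphisms of an abelian scheme are represented by a separated scheme locally of finite type over the base. So normalised equations are represented by a scheme $\mcX$ locally of finite type over $\Z$.

\begin{prop}\label{smooth}
The scheme $\mcX$ is smooth over $\Z$.
\end{prop}
\pf Let $R'\to R$ be a surjection of local Artin rings, and let $(h,f,\ve)\in\mcX(R)$. By (\ref{diff}), the Lie algebra of $J$ is free of rank one over $R\otimes\Z[\sqrt2]$. Rapoport proved that principally polarised abelian surfaces with a symmetric action of the ring of integers of a real quadratic field, subject to this condition on the Lie algebra, form a stack which is smooth over $\Z$, ramified primes included (see~\cite{rapoport}, \S1, and also~\cite{DP}). So the polarised jacobian and $\ve$ lift to $R'$.

The Torelli map is \'etale in genus $2$. Indeed, its source and target are smooth over $\Z$, and its cotangent map is the multiplication map $\mathrm{Sym}^2H^0(C,\Omega)\to H^0(C,\Omega^{\otimes2})$ (see~\cite{OS}), which is an isomorphism in every characteristic. So the lifted surface is the jacobian of a lift of $C$. Lift $\omega_0$ to a differential $\omega$ on this curve, and take an equation belonging to the basis $\omega,\ve^*\omega$. After a substitution $y\mapsto y+r(x)$, it reduces to the given equation.
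\finpf

\section{The Richelot Dual}\label{rich}
In this section we work over an algebraically closed field of characteristic $0$, and determine which sextics come from normalised equations.

We use the following standard facts (see~\cite{bending}, \S3, and~\cite{CF}, Ch.~9). Let $C$ be the curve $y^2=F(x)$, where $y$ now stands for $2y+h$. The maximal isotropic subgroups of $J[2]$ correspond to the factorisations $F=G_0G_1G_2$ into quadratics $G_i=\sum_jg_{ij}x^j$, taken up to order and scaling. Put
\[\delta=\det(g_{ij}),\qquad H_i=G_{i+1}'G_{i+2}-G_{i+2}'G_{i+1},\]
with indices modulo $3$. If $\delta=0$, the principally polarised quotient of $J$ by the subgroup is a product of elliptic curves. Otherwise it is the jacobian of the {\em Richelot dual} $\delta y^2=H_0H_1H_2$. The Richelot isogeny $\rho$ then pulls back $x^i\,dx/y$ to $x^i\,dx/y$. Its adjoint $\rho^\dagger$ satisfies $\rho^\dagger\rho=[2]$, and $\ker\rho^\dagger$ corresponds to the factorisation $H_0H_1H_2$.

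Define a symmetric bilinear form on quadratics by
\[\Big\la\sum g_jx^j,\sum g'_jx^j\Big\ra=g_1g_1'-4g_2g_2'-g_0g_0',\]
and put $\hat H_i=x^2H_i(2/x)$. Expanding the determinant $\delta$, we find that
\begin{equation}
\la\hat H_i,G_i\ra=4\delta,\qquad\la\hat H_i,G_j\ra=0\quad(i\neq j),\qquad\det\big(\la G_i,G_j\ra\big)=4\delta^2.\label{dual}
\end{equation}

\begin{prop}\label{orth}
Let $F$ be a squarefree sextic. The curve $y^2=F(x)$ has a symmetric $\sqrt2$ multiplication satisfying (\ref{diff}) if and only if $F$ is a product of three pairwise orthogonal quadratics. Such quadratics are linearly independent.
\end{prop}
\pf Suppose that $F=G_0G_1G_2$ with the $G_i$ pairwise orthogonal. No two are proportional. If they were dependent, they would therefore span a totally isotropic plane, which is impossible for a non-degenerate ternary form. So $\delta\neq0$, and (\ref{dual}) gives
\begin{equation}
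\hat H_i=\frac{4\delta}{\la G_i,G_i\ra}G_i,\qquad\hat H_0\hat H_1\hat H_2=16\delta F.\label{self}
\end{equation}
The second equality says exactly that $\iota(x,y)=(2/x,4y/x^3)$ is an isomorphism from $C$ to its Richelot dual. The endomorphism $\ve=-\iota_*^{-1}\rho$ satisfies (\ref{diff}), so $\ve^2=[2]$. Since also $\ve^\dagger\ve=[2]$, it is symmetric.

Conversely, let $\ve$ be given. Since $\ve^\dagger\ve=[2]$, its kernel is maximal isotropic in $J[2]$, and the polarised quotient is $J$. For the corresponding factorisation we therefore have $\delta\neq0$, and by Torelli's theorem $\ve=-\iota_*^{-1}\rho$ for some isomorphism $\iota$ from $C$ to its Richelot dual. By (\ref{diff}), $\iota$ is given by the formula above, so $\hat H_0\hat H_1\hat H_2=16\delta F$.

Now $\ve=\ve^\dagger=-\rho^\dagger\iota_*$, so $\iota_*$ carries $\ker\rho$ to $\ker\rho^\dagger$. Hence $\hat H_i$ is proportional to $G_{\pi(i)}$ for some permutation $\pi$. By (\ref{dual}), the non-zero entries of the Gram matrix of the $G_i$ are the $\la G_{\pi(i)},G_i\ra$. This matrix is symmetric, so $\pi^2=1$. Moreover,
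\[\hat H_0\hat H_1\hat H_2=\frac{(4\delta)^3F}{\prod_i\la G_{\pi(i)},G_i\ra}=\sgn(\pi)\,16\delta F.\]
So $\pi$ is even. It is therefore the identity, and the $G_i$ are pairwise orthogonal.
\finpf

\section{Orthogonal Triples of Quadratics}\label{triples}
In this section, we put coordinates on the products of three orthogonal quadratics, and prove that these coordinates are regular functions on $\mcX$.

We identify quadratics with linear forms in $X,Y,Z$ by $X=x^2$, $Y=x$, $Z=x+1$. A product of three quadratics can then be formed as a ternary cubic. For $a=(a_0,\dots,a_6)$, define
\begin{align*}
\Phi_a={}&4a_0(Z-Y)(X^2+4Y^2)+4a_1XY(Z-Y)+4a_2\big(X^2(Z-2Y)+4YZ(Z-Y)\big)\\
&+a_3\big(X^3+4XZ(3Y-Z)\big)+2a_4(X^2Z+2YZ^2)+a_5XZ^2+4a_6Z^3,
\end{align*}
and put $F_a(x)=\Phi_a(x^2,x,x+1)$. Write $w=4(a_0+a_2)$. The coefficients in $\Phi_a$ of $Y^3$, $XY^2$, $X^2Y$, $X^3$, $X^2Z$, $XZ^2$, $Z^3$ are
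\begin{equation}
-16a_0,\quad-4a_1,\quad-4(a_0+2a_2),\quad a_3,\quad w+2a_4,\quad a_5-4a_3,\quad4a_6.\label{coeffs}
\end{equation}
Consider the equations
\begin{gather}
a_0a_4=a_1a_3+wa_2,\qquad a_0a_5=a_1a_4-wa_3,\qquad a_0a_6=a_2a_4+a_3^2,\label{q1}\\
a_1a_6=a_2a_5+a_3a_4,\qquad wa_6=a_4^2-a_3a_5.\label{q2}
\end{gather}
Where $a_0$ is invertible, (\ref{q1}) determines $a_4,a_5,a_6$ from $a_0,\dots,a_3$ and implies (\ref{q2}). Let $V$ be the closure of this locus in $\A^7_\Z$. It is an integral scheme, stable under scaling, whose generic fibre has dimension $4$. All five equations hold on it.

\begin{lemma}\label{cone}
Let $k$ be an algebraically closed field of characteristic $0$. If $G_0,G_1,G_2$ is an orthogonal basis of the quadratics over $k$, then $G_0G_1G_2=\Phi_a$ for some $a\in V(k)$. If $a\in V(k)$ and $a_0\neq0$, then $\Phi_a$ is a product of three pairwise orthogonal linear forms.
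\end{lemma}
\pf The operator $L=\partial_Y^2+2\partial_Y\partial_Z-4\partial_X^2$ satisfies $L(GG')=2\la G,G'\ra$, so it kills any product of three pairwise orthogonal linear forms. Its kernel on cubics has dimension $7$. It kills each of the seven cubics in the definition of $\Phi_a$, and these are independent by (\ref{coeffs}). So any such product is $\Phi_a$ for a unique $a\in k^7$.

Take $G_i=\alpha_iX+Y+\beta_iZ$, and let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the $\alpha_i$. Since $\la G_i,G_j\ra=1+\beta_i+\beta_j-4\alpha_i\alpha_j$, the $G_i$ are pairwise orthogonal if and only if $\beta_i=2\sigma_2-\frac12-4\alpha_{i+1}\alpha_{i+2}$. Assume this, and write $-16G_0G_1G_2=\Phi_a$. The first four coefficients in (\ref{coeffs}) give
\begin{equation}
a_0=1,\qquad a_1=4\sigma_1,\qquad1+2a_2=4\sigma_2,\qquad a_3=-16\sigma_3.\label{sigma}
\end{equation}
So $\beta_i=a_2-4\alpha_{i+1}\alpha_{i+2}$, and the other three give
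\begin{align*}
w+2a_4&=-16(a_2\sigma_2-4\sigma_2^2+8\sigma_1\sigma_3),\\
a_5-4a_3&=-16\big(a_2^2\sigma_1-4a_2(\sigma_1\sigma_2-3\sigma_3)+16\sigma_3(\sigma_1^2-2\sigma_2)\big),\\
4a_6&=-16(a_2^3-4a_2^2\sigma_2+16a_2\sigma_1\sigma_3-64\sigma_3^2).
\end{align*}
On substituting (\ref{sigma}), these become the three equations (\ref{q1}). The $\sigma_i$ are arbitrary, so the second assertion follows by scaling. So does the first, when every $G_i$ has a non-zero coefficient of $Y$. Any orthogonal basis acquires this property under a general element of the special orthogonal group. Since that group is connected and $V$ is closed, the first assertion follows in general.
\finpf

Being a product of linear forms is a closed condition on a cubic. So $\Phi_a$ is such a product at every geometric point of $V$, in any characteristic.

\begin{lemma}\label{disclemma}
On $V$ we have $\disc F_a=2^{12}D_1^3D_2^2$, where
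\begin{align*}
D_2={}&27a_3^2-a_1(a_1+2a_3+a_5)+16(a_0+2a_2)(a_0+a_4),\\
D_1={}&(2a_4+w-a_6-4a_3)(a_5+4a_3-6a_4-3w-a_6)\\
&+(a_4-w-6a_3-2a_1)(6a_6+5a_4+w-2a_5+2a_3-2a_1)+4D_2.
\end{align*}
\end{lemma}
\pf By homogeneity, it is enough to treat a general point of characteristic $0$ with $a_0=1$. Keep the notation of the last proof, in which $\la G_i,G_i\ra=-4(\alpha_i-\alpha_{i+1})(\alpha_i-\alpha_{i+2})$. Now absorb the factor $-16$ into $G_0$, and put $n_i=\la G_i,G_i\ra$. Then $n=n_0n_1n_2$ is $4$ times the discriminant of
\[\prod_i(T-4\alpha_i)=T^3-a_1T^2+4eT+4a_3,\qquad e=1+2a_2.\]
Using (\ref{q1}), we obtain
\[4\delta^2=n=-64(27a_3^2+18a_1a_3e+16e^3-a_1^2e^2-a_1^3a_3)=-64D_2.\]

Let $m_i$ be the value of $G_i$ at $(X,Y,Z)=(2,0,-1)$, so that $\disc G_i=n_i+m_i^2$. We have $m_i=\la G_i,P\ra$, where $P=1-x^2/2$, so $\sum m_i^2/n_i=\la P,P\ra=-2$. Hence
\[\prod_i\disc G_i=-n+\la G,G\ra+\Phi_a(2,0,-1)^2,\]
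where $G=\sum m_{i+1}m_{i+2}G_i$ is the differential of $\Phi_a$ at $(2,0,-1)$. Explicitly, we have $\Phi_a(2,0,-1)=2(a_5-4a_4-2w-2a_6)$ and
\begin{align*}
G={}&(a_5+8a_3-8a_4-4w)x^2+4(3a_6+3a_4-a_5-2a_3-2a_1)x\\
&+4(3a_6+2a_4-a_5+4a_3+w).
\end{align*}
Factorising two differences of squares gives $\prod\disc G_i=16D_1$.

Finally, $\disc\hat H_i=16\Res(G_{i+1},G_{i+2})$. By (\ref{self}), this resultant is $\delta^2n_i^{-2}\disc G_i$. The product of the three resultants is therefore $-16D_1D_2$, and $\disc F_a=16D_1(16D_1D_2)^2$.
\finpf

The following proposition is the reason for our choice of coordinates.

\begin{prop}\label{integral}
There is a unique morphism $a\colon\mcX\to V$ such that $h^2+4f=F_a$. Moreover, $\Delta=D_1^3D_2^2$ on $\mcX$.
\end{prop}
\pf The coefficients of $F=F_a$ satisfy
\begin{equation}
\begin{gathered}
F_6=a_3,\qquad F_0=4a_6,\qquad F_5=2a_4-4a_2,\qquad F_1=16a_2+4a_4+12a_6,\\
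F_4-F_5-F_2=-12a_0-8a_2+12a_3-8a_4-12a_6,\\
F_2=16a_0+16a_2-4a_3+8a_4+a_5+12a_6,\\
F_3=4a_1+4a_3+4a_4+2a_5+4a_6.
\end{gathered}\label{Fcoeffs}
\end{equation}
These can be solved uniquely for the $a_i$ over $\Z[1/6]$. So the $a_i$ are rational functions on $\mcX$, regular away from the primes $2$ and $3$. By Proposition~\ref{smooth}, $\mcX$ is normal and its generic points have characteristic $0$. At a geometric generic point, Proposition~\ref{orth} and Lemma~\ref{cone} show that $a$ lies in $V$ and that $\Phi_a=G_0G_1G_2$ for some factorisation of $F$. It remains to show that the $a_i$ lie in the local ring $\mathcal O$ of $\mcX$ at any generic point of the fibre above $3$ or $2$. By smoothness, $\mathcal O$ is a discrete valuation ring with that prime as a uniformiser.

Consider the prime $3$. Extend the valuation to an algebraic closure. By Gauss's lemma, the $G_i$ can be rescaled so that all three are integral. Then $\Phi_a$ is integral, and so are the $a_i$, by (\ref{coeffs}).

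Consider the prime $2$. By Lemma~\ref{normal}, $F\equiv(h_3x^3+h_1(x^2+x))^2$ modulo $4$. Thus, modulo $4$,
\[F_0\equiv F_1\equiv F_4-F_5-F_2\equiv0,\qquad F_5\equiv2h_1h_3,\qquad F_2\equiv h_1^2,\qquad F_3\equiv2h_1^2.\]
The first line of (\ref{Fcoeffs}) shows that $a_3$, $a_6$, $a_4-2a_2$ and $a_4+4a_2$ lie in $\mathcal O$, hence so do $2a_2$ and $a_4$. The remaining lines show in turn that $a_0\in\mathcal O$, that $a_5\in h_1^2+4\mathcal O$, and that $a_1\in\mathcal O$.

Suppose that $a_2\notin\mathcal O$. By (\ref{q1}) and (\ref{q2}), $a_2a_4$ and $a_2a_5$ lie in $\mathcal O$, so $a_4,a_5\in2\mathcal O$. Then $h_1\in2\mathcal O$, so $F_5\in4\mathcal O$, and $4a_2=2a_4-F_5\in4\mathcal O$. This is a contradiction.

The formula for $\Delta$ follows from Lemma~\ref{disclemma}, because $\mcX$ is flat over $\Z$.
\finpf

\section{Curves with $\sqrt2$ Multiplication}\label{root2}
In this section, we write down the family and prove that it is universal. The precise statement is as follows.

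\begin{theorem}\label{main}
Let $b_0,b_1,b_2,t$ be elements of a ring $R$. Put
\[b_3=1+4t,\qquad W=4(b_0+b_2),\qquad E=b_1b_3+b_2W,\qquad Q=b_0^2-64b_0b_2-64b_2^2,\]
\begin{equation}
\begin{aligned}
a_4&=b_0E+64b_2b_3^2,&\qquad a_0&=Qb_0+16a_4,\\
a_5&=b_1E-b_0b_3W-64(b_1+b_3)b_3^2,&a_1&=Qb_1+16a_5,\\
a_6&=b_2E+(b_0-64b_2)b_3^2,&a_2&=Qb_2+16a_6,\\
a_3&=Qb_3,
\end{aligned}\label{cubics}
\end{equation}
and
\begin{align*}
h={}&b_0x^3+b_1(x^2+x),\\
F={}&4a_0(x^4+4x^2)+4a_1x^3+4a_2(-x^5+x^4+4x^2+4x)+a_3(x^6+8x^4+4x^3-4x^2)\\
&+2a_4(x^5+x^4+2x^3+4x^2+2x)+a_5(x^2+x)^2+4a_6(x+1)^3.
\end{align*}
Then $f=(F-h^2)/4$ is a polynomial over $\Z$ in $b_0,b_1,b_2,t,x$, and the equation
\begin{equation}
y^2+h(x)y=f(x)\label{family}
\end{equation}
has discriminant $D_1^3D_2^2$, with $D_1,D_2$ as in Lemma~\ref{disclemma}. If $D_1D_2$ is a unit in $R$, then (\ref{family}) is a curve with a symmetric $\sqrt2$ multiplication over $R$, which satisfies (\ref{diff}) and is compatible with change of ring.

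Conversely, let $R$ be any local ring, for instance any field. Then every pair consisting of a curve of genus $2$ over $R$ and a symmetric $\sqrt2$ multiplication is isomorphic over $R$ to the pair given by some $b_0,b_1,b_2,t\in R$.
\end{theorem}

For example, $(b_0,b_1,b_2,t)=(1,0,0,0)$ gives over $\F_2$ the curve $y^2+x^3y=x^2+x+1$. It has $3$ points over $\F_2$ and $9$ over $\F_4$, so its Frobenius polynomial is $(T^2+\sqrt2T+2)(T^2-\sqrt2T+2)$.

The theorem also describes good reduction at every prime. Let $R$ be a discrete valuation ring, and recall that endomorphisms of the generic fibre of an abelian scheme over $R$ extend over $R$. A curve with a symmetric $\sqrt2$ multiplication over the field of fractions therefore has good reduction if and only if it has a model (\ref{family}) with parameters in $R$ and $D_1D_2\in R^*$.

The proof needs two lemmas. The sextic in the theorem is $F_a$. Regarding $b=(b_0,\dots,b_3)$ as four independent variables, write $A(b)$ for the vector $(a_0,\dots,a_6)$ of cubic forms (\ref{cubics}). In the other direction, define
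\[b(a)=(a_0-16a_4,\ a_1-16a_5,\ a_2-16a_6,\ a_3).\]

\begin{lemma}\label{inverse}
On $V$ we have $A(b(a))=Q(b(a))\,a$. Moreover, $A$ maps $\A^4_\Z$ into $V$.
\end{lemma}
\pf Let $a$ be the generic point of $V$, and let $b=b(a)$. Then $b_0$ and $Q$ are non-zero, as the point $(1,0,\dots,0)$ shows. We have $w=W+64(a_4+a_6)$. The first equation of (\ref{q1}) and the second of (\ref{q2}) combine to give $b_0a_4=b_1b_3+wb_2$. This relation and the other two equations of (\ref{q1}) read
\[(b_0-64b_2)a_4-64b_2a_6=E,\qquad b_0a_6-b_2a_4=b_3^2,\qquad b_0a_5=b_1a_4-wb_3.\]
The first two are linear in $a_4,a_6$ with determinant $Q$, and Cramer's rule gives $Qa_4=A_4(b)$ and $Qa_6=A_6(b)$. It follows that $Qw=W(b_0^2+16b_1b_3)+64b_0b_3^2$, and the third then gives $Qa_5=A_5(b)$. The remaining coordinates follow from the definition of $b(a)$.

In particular, $a\mapsto b(a)$ is injective where $Q\neq0$, so it is dominant, by dimension. On its image, $A$ takes values in $V$. This proves the second assertion.
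\finpf

By Proposition~\ref{integral}, we may regard the $a_i$, the $b_i$ and $Q$ as functions on $\mcX$.

\begin{lemma}\label{move}
Every curve with a symmetric $\sqrt2$ multiplication over a local ring has a normalised equation at which $Q$ is a unit. If the residue characteristic is $2$, then $b_0$ and $h_3$ are units for any such equation.
\end{lemma}
\pf Start with any normalised equation $\xi$, and let $a=a(\xi)$. For $\gamma=(u,v)$ with $u^2-2v^2$ a unit, and a form $P$ of degree $d$, put
\[P^\gamma(x)=(vx+u)^dP\Big(\frac{ux+2v}{vx+u}\Big).\]
Then $h^\gamma,f^\gamma$ give another equation for the same curve. Its basis of differentials is a unit times $(u-v\ve^*)\omega_0,(u-v\ve^*)\omega_1$, so we obtain another normalised equation $\xi^\gamma$.

Over an algebraically closed field of characteristic other than $2$, put $\lambda_\pm=u\pm v\sqrt2$. The quadratics
\begin{equation}
(x+\sqrt2)^2,\qquad x^2-2,\qquad(x-\sqrt2)^2\label{eigen}
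\end{equation}
are eigenvectors for $\gamma$, with eigenvalues $\lambda_+^2,\lambda_+\lambda_-,\lambda_-^2$. Their Gram matrix is antidiagonal, so $\gamma$ preserves orthogonality. By Proposition~\ref{orth} and Lemma~\ref{cone}, we therefore have
\begin{equation}
\Phi_{a(\xi^\gamma)}=\Phi_a(X^\gamma,Y^\gamma,Z^\gamma)\label{equiv}
\end{equation}
in characteristic $0$. Write $(u,v)=(r+s,s)$. At the point $(0,1,0)$, the linear forms $X^\gamma,Y^\gamma,Z^\gamma$ take the values $4rs,r^2+s^2,2s^2$. Evaluating (\ref{equiv}) there and dividing by $-16$, we get
\begin{equation}
\begin{aligned}
a_0(\xi^\gamma)={}&a_0r^6+a_1r^5s+5(a_0+2a_2)r^4s^2-10a_3r^3s^3-5(a_0+a_4)r^2s^4\\
&-(a_1+2a_3+a_5)rs^5-(a_0+2a_2+a_4+2a_6)s^6.
\end{aligned}\label{a0}
\end{equation}
Since $\mcX\times\Spec\Z[u,v,(u^2-2v^2)^{-1}]$ is smooth over $\Z$, the identities (\ref{equiv}) and (\ref{a0}) hold over every ring.

We can lift $\gamma$ from the residue field, so we may now assume that the base is a field $k$. Call $(u:v)\in\p^1(k)$ {\em admissible} if $u^2\neq2v^2$. We need an admissible point with $Q(\xi^\gamma)\neq0$. There are three cases.

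\medskip
{\em Characteristic $2$.} Here $w=0$, $b_0=a_0$, $Q=a_0^2$ and $h^2=a_3x^6+a_5(x^2+x)^2$, so $a_3,a_5$ are not both zero. The admissible points are those with $r\neq s$. Suppose that (\ref{a0}) vanishes at all of them. Taking $s=0$ and $r=0$ gives $a_0=a_4=0$. Then $a_3=0$ by (\ref{q1}), so $a_5\neq0$, and (\ref{a0}) becomes
\[rs\big(a_1r^4+(a_1+a_5)s^4\big).\]
This has at most one zero with $rs\neq0$, which forces $k=\F_2$. But then $a_5=1$ and $D_2=a_1(a_1+1)=0$, contradicting $\Delta\neq0$.

Moreover, if $a_0\neq0$, then $a_3=0$ would imply $a_4=a_5=0$ by (\ref{q1}). So $h_3^2=a_3\neq0$, which proves the second assertion of the lemma.

\medskip
{\em The fields $\F_3,\F_5,\F_7,\F_{11}$.} The binary form $Q$ has discriminant $2^8\cdot17$, which is not a square in $k$. So $Q(\xi)=0$ would imply $a_0=16a_4$ and $a_2=16a_6$. The last equation of (\ref{q1}) would give $a_3=0$. The last equation of (\ref{q2}) would then give $a_4^2-64a_4a_6-64a_6^2=0$, whence $a_4=a_6=0$. Thus $F=4a_1x^3+a_5(x^2+x)^2$, which is not squarefree. So $Q(\xi)\neq0$ already.

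\medskip
{\em All other fields.} Let $\tau_1,\tau_2\in\overline k$ be the zeros of $\tau^2+64\tau-64$, so that $(\tau_1-1)(\tau_2-1)=1$. For either zero, the definition of $\Phi_a$ gives $\Phi_a(0,1,\tau)=16(\tau-1)(b_0+\tau b_2)$. Over $\overline k$ we can write $\Phi_a=G_0G_1G_2$, by the remark after Lemma~\ref{cone}. Then (\ref{equiv}) gives
\begin{equation}
256\,Q(\xi^\gamma)=\prod_{i=0}^2\prod_{j=1}^2G_i^\gamma(0,1,\tau_j).\label{six}
\end{equation}
If $c_+,c_0,c_-$ are the coordinates of $G_i$ in the basis (\ref{eigen}), then
\[G_i^\gamma(0,1,\tau)=c_+e_+\lambda_+^2-2(\tau-1)c_0\lambda_+\lambda_-+c_-e_-\lambda_-^2,\qquad e_\pm=2(\tau-1\pm\sqrt2).\]
The $e_\pm$ are not both zero. So if this form in $u,v$ vanished identically, we would have $c_0=c_+c_-=0$, and $G_i$ would be a square. This is impossible, as $F$ is squarefree.

Hence (\ref{six}) has at most $12$ zeros. There are at least $16$ admissible points if $\#k\geq17$, and there are $14$ if $k=\F_{13}$. This leaves $k=\F_9$, with $8$ admissible points. In characteristic $3$ we have $(\tau-1)^2=2$, so $e_+e_-=0$. Each of the six factors in (\ref{six}) is then divisible by $\lambda_+$ or $\lambda_-$, and there are at most $6$ admissible zeros.
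\finpf

\pf {\bf(of Theorem~\ref{main})} Modulo $4$ we have $a_3\equiv b_0^2$, $a_4\equiv b_0b_1$ and $a_5\equiv b_1^2$. Hence
\[F\equiv a_3x^6+2a_4x^3(x^2+x)+a_5(x^2+x)^2\equiv h^2,\]
and $f$ has integer coefficients. The discriminant is given by Lemmas~\ref{disclemma} and~\ref{inverse}.

\medskip
We next construct the endomorphism. Let $S=\Spec\Z[b_0,b_1,b_2,t,(D_1D_2)^{-1}]$, and let $K$ be its function field. At the generic point, $a$ lies in $V$ and $a_0\neq0$. By Lemma~\ref{cone} and Proposition~\ref{orth}, there is a symmetric $\sqrt2$ multiplication $\ve$ over $\overline K$ satisfying (\ref{diff}). In characteristic $0$ an endomorphism is determined by its action on differentials, so $\ve$ is Galois invariant and is defined over $K$.

A homomorphism between the generic fibres of abelian schemes over a normal noetherian integral base extends over the base (see~\cite{FC}, Ch.~I, Proposition~2.7). So $\ve$ extends over $S$. The identities $\ve^2=[2]$, $\ve^\dagger=\ve$ and (\ref{diff}) hold over $S$ because they hold generically. Pulling back along $\Spec R\to S$ proves the first part of the theorem.

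\medskip
We turn to the converse. Choose a normalised equation $\xi\in\mcX(R)$ as in Lemma~\ref{move}. Since $R$ is local, $\xi$ is induced by a local homomorphism to $R$ from a local ring of $\mcX$. It is enough to treat the tautological equation over that ring. By Proposition~\ref{smooth}, we may therefore assume that $R$ is a local domain of characteristic $0$ and that $R/2R$ is reduced or zero.

Write $\xi=(h,f,\ve)$, and let $a,b,Q$ be the values of our functions at $\xi$. Put $m=1$ if $2\in R^*$, and $m=b_0/h_3$ otherwise; in both cases $m$ is a unit. Define $b'=m^2Q^{-1}b$. Since $b_3=F_6\equiv h_3^2$ and $Q\equiv b_0^2$ modulo $4R$, we have $b_3'=1+4t$ for some $t\in R$. Let $h',f',F'$ be the polynomials which the theorem attaches to $b_0',b_1',b_2',t$. By Lemma~\ref{inverse},
\[A(b')=m^6Q^{-3}A(b)=e^2a,\qquad\mbox{where }e=m^3/Q\in R^*.\]
So $F'=e^2F$. It follows that $(h'-eh)^2\equiv0$ modulo $2$, and hence that $h'=eh+2r$ for some $r\in R[x]$ of degree at most $3$. The substitution $y'=ey-r(x)$ gives $2y'+h'=e(2y+h)$, so it is an isomorphism over $R$ from our curve to ${y'}^2+h'y'=f'$. It multiplies $\omega_0$ and $\omega_1$ by the same unit. The two $\sqrt2$ multiplications therefore act in the same way on differentials, and as $R$ is a domain of characteristic $0$, they are equal.
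\finpf

\section{The Number of Parameters and the Rosati Involution}\label{sharp}
In this section, we show that Theorem~\ref{main} cannot be improved by using fewer parameters, or by dropping the symmetry of $\ve$.

\begin{prop}\label{four}
No family over a $\Q$-scheme of finite type and dimension at most $3$ contains, up to isomorphism, every curve with a symmetric $\sqrt2$ multiplication over every field of characteristic $0$.
\end{prop}
\pf The coarse moduli space of pairs $(C,\ve)$ has function field $K=\Q(m,n)$, and the pairs above its generic point form a gerbe over $K$ banded by $\mu_2$. The obstruction to a model over $K$ is Mestre's conic, which here is $X^2-8Y^2+(m+1)Z^2=0$ (see~\cite{CFM}, Theorem~1.5 and Table~2). This has no point over $K$, since $2$ is not a square in the residue field at $m=-1$. So the class of the gerbe has index at least $2$.

The essential dimension of a $\mu_2$-gerbe equals its index (see~\cite{BRV}, Theorem~1.3). Hence there is a pair $(C,\ve)$ in this gerbe, over some field $L$, all of whose fields of definition between $K$ and $L$ have transcendence degree at least $2$ over $K$. If $C$ came from the family, it would descend to a subfield $L_0$ of $L$ of transcendence degree at most $3$ over $\Q$. Then $(C,\ve)$ would descend to the algebraic closure of $L_0$ in $L$. That field contains the field of moduli $K$, which is a contradiction.
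\finpf

Complex abelian surfaces with $\sqrt2$ multiplications but no symmetric one are mentioned in~\cite{bending}, \S4. The same thing happens for a curve over $\Q$. The quadratic form in the proof is E.~Kani's refined Humbert invariant (see~\cite{kani}).

\begin{prop}\label{rosati}
There is a curve of genus $2$ over $\Q$ which has a $\sqrt2$ multiplication over $\Q$, but has no symmetric $\sqrt2$ multiplication even over $\overline\Q$.
\end{prop}
\pf The two non-cuspidal rational points of $X_0(17)$ have non-integral $j$-invariants. So there is a $17$-isogeny $\phi\colon E_1\to E_2$ of elliptic curves over $\Q$ without complex multiplication. On $E_1\times E_2$, consider the endomorphisms
\[\ve=\begin{pmatrix}6&-2\hat\phi\\ \phi&-6\end{pmatrix},\qquad
\lambda=\begin{pmatrix}2&\hat\phi\\ \phi&9\end{pmatrix},\qquad
\mu=\begin{pmatrix}m&l\hat\phi\\ l\phi&n\end{pmatrix}\quad(l,m,n\in\Z).\]
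We have $\ve^2=[2]$. The matrix $\lambda$ is hermitian and positive definite with determinant $1$, so it defines a principal polarisation over $\Q$. The endomorphisms over $\overline\Q$ fixed by its Rosati involution are the $\lambda^{-1}\mu$.

Consider the discriminant of the characteristic polynomial of $\lambda^{-1}\mu$ in the endomorphism algebra $M_2(\Q)$. It is unchanged on subtracting $l\lambda$ from $\mu$, so we may take $l=0$. It is then
\[(9m+2n)^2-4mn=4(n+4m)^2+17m^2.\]
This is never $1$, so there is no non-trivial symmetric idempotent. The polarised surface is thus geometrically indecomposable, and by Weil's theorem it is the jacobian of a curve over $\Q$ (see~\cite{weil}). The discriminant is never $8$ either, so there is no symmetric $\sqrt2$ multiplication.
\finpf

\section{Newforms with Coefficient Field $\Q(\sqrt2)$}\label{newforms}
In this section, we use a pencil of sextics in $V$ to produce many semistable jacobians of small conductor. The outcome is the following theorem.

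\begin{theorem}\label{count}
There is a constant $c>0$ such that, for all large $X$, at least $cX^{1/2}$ odd squarefree integers $N\leq X$ are the level of a newform of weight $2$ on $\Gamma_0(N)$ with coefficient field $\Q(\sqrt2)$.
\end{theorem}

Newforms of different squarefree levels are not quadratic twists of one another, so this raises the exponent $2/7$ of~\cite{CM} to $1/2$. It is noted in~\cite{CM}, \S1, that for squarefree level even infinitude was not known.

\medskip
\pf {\bf(of Theorem~\ref{count})} Let $m\equiv1$ and $n\equiv0$ modulo $12$, and suppose that
\[N=|3m(55m+16n)(m^2+mn+n^2)|\]
is squarefree. We use the following case of~\cite{ST}, Theorem~1. Take an integral binary form of degree $d\geq3$ with non-zero discriminant, whose irreducible factors have degree at most $6$, and restrict its variables to congruence classes on which it has no fixed square divisor greater than $1$. Then it takes $\gg X^{2/d}$ distinct squarefree values of absolute value at most $X$. Our quartic has the value $165$ at $(1,0)$, so we obtain $\gg X^{1/2}$ values $N\leq X$, all odd. We will show that each of them is a level of the required kind.

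Put $U=x^2+4x$ and $Z=x+1$, and let $C$ be the curve $y^2=F(x)$, where
\[F=(x^2+x+1)\big(mU^2-3mUZ+(16m+4n)Z^2\big).\]
The second factor is $m(U-\kappa_1Z)(U-\kappa_2Z)$ with $\kappa_1+\kappa_2=3$. The quadratic $x^2+x+1$ is orthogonal to $U$ and $Z$, while $\la U,U\ra=12$, $\la U,Z\ra=4$ and $\la Z,Z\ra=0$. So the three quadratic factors are pairwise orthogonal. They are independent, since $55m+16n\neq0$ implies $\kappa_1\neq\kappa_2$. We have $F=F_a$ with
\[a=(0,-4m,-m,m,m,17m+4n,4m+n),\]
which lies in $V$ by Lemma~\ref{cone}, and
\[D_1=-3(m^2+mn+n^2),\qquad D_2=m(55m+16n).\]
By Proposition~\ref{orth}, the jacobian $J$ has a $\sqrt2$ multiplication, which is defined over $\Q$ by (\ref{diff}). Also $F\equiv(x^3+x^2+x)^2$ modulo $4$. So $C$ has an integral equation with $h=x^3+x^2+x$ and discriminant $D_1^3D_2^2$, and it has good reduction at every prime not dividing $N$.

\medskip
A prime $p$ dividing $N$ divides exactly one of the four factors. The reduction of $F$ modulo $p$ is as follows, where in the last row $\zeta=n/m$ is a primitive cube root of unity in $\F_p$.
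\begin{center}
\begin{tabular}{|l|l|}\hline
$p=3$&$(x-1)^2(x+1)^2(x^2+1)$\\
$p\mid m$&$4n(x+1)^2(x^2+x+1)$, with a double zero at $\infty$\\
$p\mid55m+16n$&$\frac m4(2x-1)^2(x+3)^2(x^2+x+1)$\\
$p\mid m^2+mn+n^2$&$m(x-\zeta)^2(x-2\zeta^2)^2(x-\zeta^2)(x-3\zeta+1)$\\\hline
\end{tabular}
\end{center}
There is no zero of multiplicity greater than $2$. This is clear in the first two rows. In the third, such a zero would force $p=7$. In the fourth, it would force $2\zeta=1$ or $5\zeta=-1$, and hence $p=7$ and $\zeta=4$. In either case $m\equiv2n$ modulo $7$, so $49$ would divide $N$. The reduction of $C$ is therefore a stable curve all of whose components are rational. So $J$ has totally toric reduction at $p$, and its conductor is $N^2$.

\medskip
If $J$ were not simple over $\Q$, its $\sqrt2$ multiplication would force it to be isogenous to the square of an elliptic curve. The reduction of $J$ at $2$ is ordinary, by (\ref{cartier}), so this elliptic curve would have trace of Frobenius $\pm1$ at $2$. Then $C$ would have $5-2(1-4)=11$ points over $\F_4$, whereas a double cover of $\p^1$ has at most $10$.

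So $J$ is simple. Its endomorphism algebra over $\Q$ is a division algebra acting on a $\Q$-vector space of dimension $2$, so it is $\Q(\sqrt2)$. By~\cite{ribet,KW}, $J$ is isogenous to the abelian variety attached to a newform of weight $2$ with that coefficient field. The character is trivial because the field is totally real. The conductor of $J$ is the square of the level (see~\cite{carayol}), so the level is $N$.
\finpf

\begin{thebibliography}{99}
\bibitem{bending} P. R. Bending, {\em Curves of genus 2 with $\sqrt2$ multiplication}, arXiv:math/9911273.
\bibitem{BRV} P. Brosnan, Z. Reichstein and A. Vistoli, {\em Essential dimension of moduli of curves and other algebraic stacks} (with an appendix by N. Fakhruddin), J. Eur. Math. Soc. {\bf13} (2011); arXiv:0907.0924.
\bibitem{carayol} H. Carayol, {\em Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. {\bf19} (1986), 409--468.
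\bibitem{CF} J. W. S. Cassels and E. V. Flynn, {\em Prolegomena to a Middlebrow Arithmetic of Curves of Genus 2}, LMS Lecture Note Series 230, CUP, 1996.
\bibitem{CFM} A. Cowan, S. Frengley and K. Martin, {\em Generic models for genus 2 curves with real multiplication}, arXiv:2403.03191.
\bibitem{CM} A. Cowan and K. Martin, {\em Counting modular forms by rationality field}, arXiv:2301.10357.
\bibitem{DP} P. Deligne and G. Pappas, {\em Singularit\'es des espaces de modules de Hilbert, en les caract\'eristiques divisant le discriminant}, Compositio Math. {\bf90} (1994), 59--79.
\bibitem{EK} N. Elkies and A. Kumar, {\em K3 surfaces and equations for Hilbert modular surfaces}, Algebra Number Theory {\bf8} (2014), 2297--2411.
\bibitem{FC} G. Faltings and C.-L. Chai, {\em Degeneration of Abelian Varieties}, Springer, 1990.
\bibitem{HS} K. Hashimoto and Y. Sakai, {\em On a versal family of curves of genus two with $\sqrt2$-multiplication}, RIMS K\^oky\^uroku Bessatsu {\bf B12} (2009), 249--261.
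\bibitem{howe} E. W. Howe, {\em Infinite families of pairs of curves over $\Q$ with isomorphic Jacobians}, J. London Math. Soc. {\bf72} (2005); arXiv:math/0304471.
\bibitem{kani} E. Kani, {\em Elliptic curves on abelian surfaces}, Manuscripta Math. {\bf84} (1994), 199--223.
\bibitem{KW} C. Khare and J.-P. Wintenberger, {\em Serre's modularity conjecture (I), (II)}, Invent. Math. {\bf178} (2009), 485--586.
\bibitem{liu} Q. Liu, {\em Mod\`eles entiers des courbes hyperelliptiques sur un corps de valuation discr\`ete}, Trans. Amer. Math. Soc. {\bf348} (1996), 4577--4610.
\bibitem{LK} K. L{\o}nsted and S. Kleiman, {\em Basics on families of hyperelliptic curves}, Compositio Math. {\bf38} (1979), 83--111.
\bibitem{mestre} J.-F. Mestre, {\em Familles de courbes hyperelliptiques \`a multiplications r\'eelles}, in Arithmetic Algebraic Geometry, Progr. Math. 89, Birkh\"auser, 1991.
\bibitem{mukai} S. Mukai, {\em Fano 3-folds}, in Complex Projective Geometry, LMS Lecture Note Series 179, CUP, 1992.
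\bibitem{MU} S. Mukai and H. Umemura, {\em Minimal rational threefolds}, in Algebraic Geometry, Lecture Notes in Math. 1016, Springer, 1983.
\bibitem{OS} F. Oort and J. Steenbrink, {\em The local Torelli problem for algebraic curves}, in Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers, Sijthoff and Noordhoff, 1980.
\bibitem{rapoport} M. Rapoport, {\em Compactifications de l'espace de modules de Hilbert-Blumenthal}, Compositio Math. {\bf36} (1978), 255--335.
\bibitem{ribet} K. Ribet, {\em Abelian varieties over $\Q$ and modular forms}, in Modular Curves and Abelian Varieties, Progr. Math. 224, Birkh\"auser, 2004.
\bibitem{ST} C. L. Stewart and J. Top, {\em On ranks of twists of elliptic curves and power-free values of binary forms}, J. Amer. Math. Soc. {\bf8} (1995), 943--973.
\bibitem{weil} A. Weil, {\em Zum Beweis des Torellischen Satzes}, Nachr. Akad. Wiss. G\"ottingen (1957), 33--53.
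\end{thebibliography}
\end{document}
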